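\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Schwarz potentials of polynomial growth]{Null quadrature domains and Schwarz potentials of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain whose Schwarz potential is $o(|x|^3)$ is a null quadrature domain, and its complement is known to be a convex quadric. We treat Schwarz potentials of arbitrary polynomial growth. If the potential is $o(|x|^5)$, then either the domain is a null quadrature domain, or its complement is the product of a compact set and a Euclidean space. In particular, an unbounded complement which is not a cylinder is a paraboloid. The exponent $5$ is optimal in every dimension $n\ge3$. For faster polynomial growth the same alternative holds with the compact set replaced by a set whose Newtonian potential vanishes at infinity. For $n\geq 3$ this in turn fails at every superpolynomial rate.
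\end{abstract}

\maketitle

\section{Introduction}

The \emph{null quadrature domains} in $\R^n$, $n\ge2$, are the open sets $\Omega$ over which every integrable harmonic function has integral zero. They are tied to the free boundary problem
\begin{equation}\label{fb}
\Delta u=\chi_\Omega\ \text{ in }\R^n,\qquad u=|\nabla u|=0\ \text{ on }D:=\R^n\setminus\Omega,
\end{equation}
in which no sign is prescribed for $u$. A solution is called the \emph{Schwarz potential} of $\Omega$ (our $u$ is the negative of the one in \cite{KM2}). The set $\Omega$ is a null quadrature domain exactly when \eqref{fb} has a solution with
\begin{equation}\label{cubic}
u(x)=o(|x|^3)\quad\text{as }|x|\to\infty .
\end{equation}

Under \eqref{cubic} the problem is completely solved. Sakai \cite{Sa} treated the plane, and Friedman and Sakai \cite{FS} the case of bounded $D$. Karp and Margulis \cite[Theorem 4.1]{KM2} showed that \eqref{cubic} forces quadratic growth, and concluded by means of \cite{CKS} that $u\ge0$ and that $D$ is convex with analytic boundary. Eberle, Shahgholian and Weiss \cite{ESW} in high dimensions, and Eberle, Figalli and Weiss \cite{EFW} in general, then identified $D$. It is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid. Later extensions to exterior domains \cite{ESWS} and to nonlinear operators \cite{BDJK,CL} also concern non-negative solutions of quadratic growth.

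Much less is known without \eqref{cubic}. Extending planar examples of Gustafsson, Shapiro and Richardson, Karp and Margulis \cite[Theorem 3.3]{KM2} found compact sets $D$ for which $u$ grows like $|x|^m$, for any integer $m\ge3$. Cylinders over these sets give unbounded examples. In the other direction, Shapiro \cite{Sh} proved that $\Omega$ is a null quadrature domain if $u$ has polynomial growth and $D$ contains arbitrarily large balls (see \cite[Proposition 3.6]{KM2}). For the thin obstacle problem, superquadratic growth is studied in \cite{FY}.

Our main result, Theorem \ref{main}, describes the complement at infinity for all solutions of polynomial growth. Write $D=K\times\R^{n-d}$, where $K\subset\R^d$ is not a cylinder, and let $u$ grow like $|x|^m$ with $m\ge3$. We prove that $K$ is compact if $d=2$ or $m\le4$. In all the remaining cases the ordinary Newtonian potential of $K$ converges and tends to zero at infinity. Theorem \ref{horn} shows that in each of these remaining cases $K$ can be unbounded. Thus
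\[
\text{\emph{an unbounded $K$ exists if and only if $d\ge3$ and $m\ge5$.}}
\]

Suppose now that $D$ is unbounded and is not a cylinder. It follows that the conclusions of \cite{KM2} and \cite{EFW} hold with \eqref{cubic} replaced by $u=o(|x|^5)$, and that for $n\ge3$ they fail for $u=O(|x|^5)$. They also hold for any polynomial growth as soon as $D$ contains infinitely many disjoint balls of one fixed radius, which sharpens Shapiro's theorem. Proposition \ref{fast} shows that no faster growth can be allowed here. We do not list the compact sets $K$, which by \cite[Theorem 3.3]{KM2} form large families.

The proof uses no monotonicity formula. We bound the Hessian of the polynomial part of $u$ on $D$, adapting an idea of Andersson, Lindgren and Shahgholian \cite{ALS}, and deduce that $D$ has codimension two at large scales. The exponent $5$ arises from an identity for quartic polynomials, combined with the Alexandrov maximum principle.

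Section \ref{back} fixes the notation and states the results that we quote. The examples are constructed in Section \ref{ex}. Section \ref{geo}, which is independent of them, contains the main theorem and its consequences.

\section{Background and notation}\label{back}

We write $|E|$ for Lebesgue measure, $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\nabla^jP$ for the tensor of the derivatives of order $j$, with its Euclidean norm. As in \cite{KM2}, $\Omega$ is taken to be the interior of its closure, so that $D$ is the closure of its interior. Both sets are non-empty.

\subsection{Generalized Newtonian potentials}
Let $J$ be the fundamental solution of $-\Delta$, so that $J(x)=\kappa_n|x|^{2-n}$ for $n\ge3$. Put $V(f)=J*f$ and $V(E)=V(\chi_E)$. Following \cite{KM1}, set
\begin{gather*}
J_k(x,y)=J(x-y)-\chi_{\{|y|>1\}}\sum_{|\alpha|\le k}\frac{(-x)^\alpha}{\alpha!}\partial^\alpha J(y),\\
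V_k(E)(x)=\int_EJ_k(x,y)\,dy .
\end{gather*}
For $|y|\ge2|x|+2$ we have $|J_k(x,y)|\le C|x|^{k+1}|y|^{1-n-k}$. Hence $V_2(E)$ exists for every measurable $E$, satisfies $\Delta V_2(E)=-\chi_E$, and is $O(|x|^2\log|x|)$ at infinity. Whenever $V_k(E)$ converges, $V_{k+1}(E)-V_k(E)$ is a harmonic polynomial of degree at most $k+1$.

If $V_k(D)$ converges, then for any $x$ and $r$ we can write
\begin{equation}\label{split}
V_k(D)=V(D\cap B_{2r}(x))+w,
\end{equation}
where $w$ is harmonic in $B_{2r}(x)$ and satisfies there
\begin{equation}\label{far}
\nabla^jw(z)=\int_{D\setminus B_{2r}(x)}\nabla^jJ(z-y)\,dy\qquad(j>k).
\end{equation}

\subsection{Schwarz potentials}
A Schwarz potential belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\nabla^2u=0$ a.e.\ on $D$. It is unique, and $\inte D=\inte\{u=0\}$. So $u$ and $D$ are invariant under the same translations. We call $D$ a \emph{cylinder} if it is invariant under all translations along some line. After a rotation,
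\begin{equation}\label{prod}
D=K\times\R^{n-d},\qquad K\subset\R^d\text{ not a cylinder},
\end{equation}
and $u$, as a function on $\R^d$, is the Schwarz potential of $\R^d\setminus K$.

If $u$ is a tempered distribution, Liouville's theorem gives
\begin{equation}\label{rep}
u=P+V_2(D),\qquad P\text{ a polynomial},\quad\Delta P=1 .
\end{equation}
We call $m=\deg P\geq 2$ the \emph{degree} of $u$. For an integer $k\ge3$ we have $u=o(|x|^k)$ if and only if $m<k$. The case $m=2$ is the known one.

\begin{theorem}[{\cite[Corollary 3.2, Theorem 4.1]{KM2}, \cite[Theorem 1.1]{EFW}}]\label{known}
The set $\Omega$ is a null quadrature domain if and only if it has a Schwarz potential of degree two. In that case $u$ is non-negative, convex and of quadratic growth, and $K$ is a half-line, a segment, an ellipsoid or a paraboloid.
\end{theorem}

\subsection{Classical tools}
We shall use the following facts.

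(a) If $E$ is bounded, then $\int_{\R^n}|\nabla^2V(E)|^2=|E|$ \cite[Theorem 9.9]{GT}.

(b) (Remez inequality \cite{BG}.) If $q$ is a polynomial of degree at most $k$ and $E$ is a subset of positive measure of a ball $B$, then $\sup_B|q|\le(4n|B|/|E|)^k\sup_E|q|$.

(c) (Alexandrov's principle \cite[Theorem 9.1]{GT}.) Let $a(x)$ be a measurable positive definite matrix, $v\in W^{2,n}_{\rm loc}(\R^n)$, and $f=\operatorname{tr}(a\nabla^2v)$. Then
\[
\sup_{B_R}v\le\sup_{\partial B_R}v^++C(n,R)\,\|f/(\det a)^{1/n}\|_{L^n(B_R)} .
\]

(d) (See \cite{Ca,PSU}.) Let $u\ge0$ solve the obstacle problem $\Delta u=\chi_{\{u>0\}}$ in an open set $U$. Then $U\cap\partial\{u>0\}$ has measure zero. Moreover $\sup_{B_r(x)}u\ge r^2/(2n)$ whenever $u(x)>0$ and $B_r(x)\subset U$.

\section{Schwarz potentials of domains with unbounded complement}\label{ex}

\begin{theorem}\label{horn}
For every $n\ge3$ and $m\ge5$ there is an unbounded set $K\subset\R^n$ of finite volume, equal to the closure of its interior, such that $\R^n\setminus K$ has a Schwarz potential of degree $m$.
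\end{theorem}

Such a set is neither a cylinder nor convex. Bounded sets with a prescribed polynomial interior potential have been obtained from variational inequalities in \cite{Li,YHW}. An unbounded set presents a further difficulty: the polynomial has to cancel the leading multipoles of the unknown set along a curve going to infinity. We arrange this by a fixed point argument.

Write $x=(x',t)$, where $x'=(\zeta,z)\in\mathbb C\times\R^{n-3}$. For $t>0$ define $\eta$ and $\sigma=(\sigma_1,\sigma_2)\in\mathbb C\times\R^{n-3}$ by
\[
\zeta=\frac1t+\frac{\eta}{t^2},\qquad\eta=\frac i{12}+\sigma_1,\qquad z=\frac{\sigma_2}{t^2}.
\]
The set $K$ will lie in the horn
\[
H=\{t\ge T,\ |\sigma|\le1/8\}.
\]
Here $T$ is large. Unless stated otherwise, constants depend on $n$ and $m$ but not on $T$. On $H$ we have $|x'|\le2/t$, and the section of $H$ at height $t$ has measure $Ct^{-2(n-1)}\le Ct^{-4}$.

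\begin{lemma}\label{poly}
There are polynomials $P_c$ of degree $m$, bounded on $H$ and depending affinely on $c\in\R^3$, such that $\Delta P_c=1$ and
\begin{equation}\label{Pc}
P_c=-\sum_{j=1}^3c_jt^{-j}+t^{-4}F_c(\sigma)+t^{-5}G_c(x)\quad\text{on }H.
\end{equation}
Here $F_c=F-T^{-1}-\sum c_jF_j$, where $F$ and $F_j$ are fixed polynomials, $F(0)=0$, and $F(\sigma)>0$ for $0<|\sigma|\le1/8$. If $|c|\le C/T$ and $T$ is large, then $2\le G_c\le C'$.
\end{lemma}

\begin{proof}
The polynomial
\[
g=3\zeta-3t\zeta^2+t^2\zeta^3-\tfrac18|\zeta|^2\zeta^3
\]
is harmonic, because $\Delta(t^2\zeta^3)=2\zeta^3$ and $\Delta(|\zeta|^2\zeta^3)=16\zeta^3$. Its first three terms add up to $(1+(t\zeta-1)^3)/t$, and $t\zeta=1+\eta/t$. Thus, on $H$,
\begin{align*}
g&=t^{-1}+\eta^3t^{-4}+O(t^{-5}),\\
3\zeta^2-2t\zeta^3&=t^{-2}-3\eta^2t^{-4}+O(t^{-5}),\\
\zeta^3&=t^{-3}+3\eta\, t^{-4}+O(t^{-5}).
\end{align*}
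Let $h_1,h_2,h_3$ be the real parts of the left sides. They are harmonic, and $h_j=t^{-j}+F_j(\sigma)t^{-4}+O(t^{-5})$ with polynomials $F_j$. Next put
\[
Q=\frac2{n-1}\Big(\frac{(\im\zeta)^2}2+\frac{|z|^2}4+\im g-\frac{\im\zeta^3}{48}+\frac{\re\zeta^4}{432}\Big)+\re\zeta^m .
\]
Then $\Delta Q=1$. By the identity
\[
\frac{(\im\eta)^2}2+\im\eta^3-\frac{\im\eta}{16}+\frac1{432}=\frac{|\sigma_1|^2}4+\im\sigma_1^3,
\]
we have $Q=t^{-4}F(\sigma)+O(t^{-5})$ on $H$, where
\[
F(\sigma)=\frac2{n-1}\Big(\frac{|\sigma|^2}4+\im\sigma_1^3\Big)\ge\frac{|\sigma|^2}{4(n-1)}\quad\text{for }|\sigma|\le\frac18 .
\]
Since $\re\zeta^5\ge t^{-5}/2$ on $H$, we can fix a constant $a$ for which $Q+a\re\zeta^5-t^{-4}F\ge3t^{-5}$. Now take
\[
P_c=Q+a\re\zeta^5-T^{-1}\re\zeta^4-\sum_{j=1}^3c_jh_j .
\]
The last two terms contribute $O(T^{-1}+|c|)$ to $G_c$. The degree is clearly $m$ when $m>5$. When $m=5$, note that the coefficient of $t^2$ is a non-zero cubic.
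\end{proof}

In what follows $p=(p',s)$ is a second point of $H$, and $\omega$ is its $\zeta$-coordinate.

\begin{lemma}\label{kernel}
If $T$ is large, there are continuous functions $Z_1,\dots,Z_4$ on $H$ with $0\le Z_j(p)\le Cs^{j-1}$ such that
\begin{equation}\label{ker}
J(x-p)-\sum_{j=1}^4Z_j(p)t^{-j}\ge0\quad\text{for }x,p\in H,\ s\le t .
\end{equation}
As $t\to\infty$, the left side is $O(t^{-5})$, uniformly for bounded $s$.
\end{lemma}

\begin{proof}
Put
\[
Y_1=1,\quad Y_2=s,\quad Y_3=s^2-\tfrac12|p'|^2,\quad Y_4=s^3-\tfrac32s|p'|^2+\re\omega,
\]
and $S=\sum Y_jt^{-j}$. Then $0\le Y_j\le2s^{j-1}$. We claim that $|x-p|^{-1}\ge S$ for $s\le t$.

The number $\delta=|x'-p'|^2$ satisfies $\delta\le16s^{-2}$ and $\delta=|p'|^2-2t^{-1}\re\omega+O(t^{-2})$. If $s\le t/2$, then $(t-s)^{-3}=t^{-3}+3st^{-4}+O(s^2t^{-5})$, and therefore
\[
\frac1{|x-p|}=\frac1{t-s}-\frac{\delta}{2(t-s)^3}+O(t^{-5})=S+\frac{s^4}{t^4(t-s)}+O(t^{-5}).
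\]
Since $s\ge T$, this exceeds $S$ when $T$ is large. If $q=s/t\in[\frac12,1]$, then $|x-p|\le t-s+6/t$, and so
\[
|x-p|\,S\le(1-q)(1+q+q^2+q^3)+O(t^{-2})\le\tfrac{15}{16}+O(t^{-2})<1 .
\]
This proves the claim.

Let $Z_j$ be the coefficient of $t^{-j}$ in $\kappa_nS^{n-2}$, regarded as a polynomial in $1/t$. All its coefficients are non-negative, so the claim gives \eqref{ker}. The last assertion follows from the expansion for $s\le t/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horn}]
\emph{Step 1: matching the multipoles.} The set $\mathcal M=\{f:0\le f\le\chi_H\}$ is weak-$*$ compact in $L^\infty$. Consider on it the functional
\[
E_c(f)=\int\big(\tfrac12V(f)+P_c\big)f\,dx .
\]
The horn has finite volume, and $V(H)$ and $P_c$ are bounded on it. Hence $E_c(f)$ is jointly continuous in $(c,f)$. It is strictly convex in $f$, since the Newtonian energy is positive definite. So it has a unique minimizer $f_c$, which depends continuously on $c$.

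For $j\le3$ we have $\int_HZ_j\le C/T$. Thus $c\mapsto(\int Z_jf_c)_{j\le3}$ is a continuous map of the cube $[0,C/T]^3$ into itself. By Brouwer's theorem there is $c$ in this cube such that $f=f_c$ satisfies
\begin{equation}\label{match}
c_j=\int Z_jf\,dp,\qquad j=1,2,3 .
\end{equation}
Set $u=P_c+V(f)$. Then $\Delta u=1-f$ in $\R^n$, and minimality gives
\begin{equation}\label{EL}
f=0\ \text{ a.e.\ on }\{u>0\},\qquad f=1\ \text{ a.e.\ on }H\cap\{u<0\}.
\end{equation}

\emph{Step 2: a lower bound for $u$.} Let
\[
M=\sup_{\tau>0}\ \tau^3\int_{\{s\ge\tau\}}f\,dp .
\]
This is finite because $f\le\chi_H$, and only $\tau\ge T$ matters in the supremum. Integration by parts gives $\int_{\{s\ge\tau\}}s^2f\le3M/\tau$. In particular $|c|\le CM$.

Fix $x\in H$. The sum $\sum_{j\le3}Z_j(p)t^{-j}$ is at most $J(x-p)$ when $s<t/2$, by \eqref{ker}, and at most $Cs^2t^{-3}$ when $s\ge t/2$. So \eqref{match} yields
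\[
V(f)(x)-\sum_{j=1}^3c_jt^{-j}\ge\int_{\{s\ge t/2\}}J(x-p)f\,dp-CMt^{-4}.
\]
Together with \eqref{Pc}, this gives on $H$
\begin{equation}\label{low}
u(x)\ge\int_{\{s\ge t/2\}}J(x-p)f\,dp+t^{-4}\Big(F(\sigma)+\frac2t-\frac1T-C_1M\Big).
\end{equation}

\emph{Step 3: $M=o(1/T)$ as $T\to\infty$.} If $n\ge4$, the sections of $H$ have measure at most $Ct^{-6}$, and so $M\le CT^{-2}$.

Let $n=3$. For $\tau\ge T$ put $f_\tau=f\chi_{\{\tau\le s\le2\tau\}}$. By \eqref{EL}, $u\le0$ on the support of $f_\tau$. Hence \eqref{low} gives
\[
V(f_\tau)\le(T^{-1}+C_1M)\tau^{-4}
\]
on that support, and then everywhere by the maximum principle. We integrate this over the segment $\{x'=0,\ \tau\le t\le2\tau\}$. For $p$ in the support of $f_\tau$,
\[
\int_\tau^{2\tau}J((0,t)-p)\,dt\ge\frac1{4\pi}\int_0^{\tau/2}\frac{dr}{r+1}\ge\frac{\log T}{C}.
\]
Therefore $\int f_\tau\le C(T^{-1}+M)\tau^{-3}/\log T$. Summing over dyadic multiples of $\tau$, we get $M\le C(T^{-1}+M)/\log T$. Since $M$ is finite, $M\le C/(T\log T)$ for large $T$.

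\emph{Step 4: $u$ is a Schwarz potential.} Fix $T$ so large that $C_1M\le1/(2T)$ and $F>3/(2T)$ on $|\sigma|=1/8$. Then \eqref{low} shows that $u>0$ on $\partial H$.

The set $H\cap\{u<0\}$ is therefore open. By \eqref{EL}, $u$ is harmonic in it. Also $u$ vanishes on its boundary, and $u\ge-Ct^{-4}$ in it. By the minimum principle this set is empty.

Since $\Delta u=0$ a.e.\ on $\{u=0\}$, it follows that $f$ is the characteristic function of $H\cap\{u=0\}$. So $u$ solves the obstacle problem in $\inte H$. Let $K$ be the closure of the interior of $H\cap\{u=0\}$. By (d), $f=\chi_K$ a.e. Hence $u=P_c+V(K)$ solves \eqref{fb} with $D=K$, and it has degree $m$.

\emph{Step 5: $K$ is unbounded.} Suppose that $K$ is bounded or empty. Let $t_0$ be the maximum of $t$ on $K$, or $t_0=T$ if $K$ is empty. Put $c_4=\int_KZ_4$. By \eqref{Pc}, \eqref{match} and Lemma \ref{kernel}, for $x\in H$ with $t\ge t_0$ we have
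\begin{equation}\label{tail}
u(x)=t^{-4}\big(F_c(\sigma)+c_4\big)+R(x),
\end{equation}
where $R\ge2t^{-5}$, and $R=O(t^{-5})$ as $t\to\infty$. Since $u\ge0$ on $H$, letting $t\to\infty$ shows that $F_c+c_4\ge0$ for $|\sigma|\le1/8$.

If $K$ is empty, then all $c_j$ vanish and $F_c(0)=-1/T$, a contradiction. Otherwise \eqref{tail} shows that $u>0$ at a point of $K$ with $t=t_0$, which is again a contradiction.
\end{proof}

Beyond polynomial growth, even Shapiro's condition on large balls gives no rigidity. He gave a non-tempered example himself (see \cite[Proposition 3.7]{KM2}). The next one has arbitrarily slow superpolynomial growth.

\begin{proposition}\label{fast}
Let $n\ge3$, and let $\varphi\ge1$ be a continuous function with $\varphi(r)/r^k\to\infty$ for every $k$. There is a solution of \eqref{fb} with $|u(x)|\le C\varphi(|x|)$ such that $D$ contains arbitrarily large balls and all components of $D$ are compact.
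\end{proposition}

\begin{proof}
For points $x_j$ to be chosen, put $A_j=B_j(x_j)$, $U_j=B_{2j}(x_j)$ and
\[
Q_j=\frac{|x-x_j|^2}{2n}-\frac{j^2}{2(n-2)} .
\]
The function $Q_j+V(A_j)$ is non-negative and vanishes on $A_j$. Also $Q_j\ge b_n:=\frac{3n-8}{2n(n-2)}>0$ on $\partial U_j$. Fix $0<\eps<\min\{b_n,1/(24n)\}$. We shall choose the $x_j$, with $\overline U_j$ disjoint, and an entire solution of $\Delta P=1$, so that
\begin{equation}\label{approx}
|P-Q_j|\le\eps\quad\text{and}\quad\sum_{i\ne j}V(A_i)\le\eps\quad\text{on }\overline U_j,
\end{equation}
and so that $P$ and $W=\sum V(A_j)$ are $O(\varphi(|x|))$.

Start with $P_0=|x|^2/(2n)$. Suppose $P_{j-1}$ is a polynomial of degree less than $N$ with $\Delta P_{j-1}=1$. By Walsh's theorem, a function harmonic near two disjoint closed balls is a uniform limit there of harmonic polynomials. A dense subspace of a finite-dimensional space is the whole space, so harmonic polynomials realize arbitrary harmonic jets of a given order at two points. Hence there is a linear map $L$, from harmonic polynomials of degree less than $N$ to harmonic polynomials, such that
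\[
Lh=O(|x|^N)\ \text{ at }0,\qquad Lh-h=O(|x-e_1|^N)\ \text{ at }e_1 .
\]
Take $x_j=Re_1$, $h(x)=(Q_j-P_{j-1})(Rx)$, $q(x)=(Lh)(x/R)$ and $P_j=P_{j-1}+q$. As $R\to\infty$, the coefficients of $h$ are $O(R^{N-1})$. So $q$ has bounded degree and coefficients $O(1/R)$, and $P_j-Q_j=O(1/R)$ on $\overline U_j$. For large $R$ we therefore have
\begin{align*}
|q|+V(A_j)&\le2^{-j}\varphi(|x|)&&\text{in }\R^n,\\
|q|+V(A_j)&\le2^{-j-1}\eps&&\text{on }\overline U_i,\ i<j,\\
|P_j-Q_j|+\textstyle\sum_{i<j}V(A_i)&\le\eps/2&&\text{on }\overline U_j .
\end{align*}
Then $P=\lim P_j$ is as required.

Let $\psi=\max\{-P,0\}$ in $\bigcup U_j$, and $\psi=0$ elsewhere. This function is continuous, and $\psi\le W+\eps$. Its least superharmonic majorant $v$ satisfies $0<v\le W+\eps$ and is harmonic off $\{v=\psi\}$. The function $u=P+v$ solves the obstacle problem in each $U_j$. By (d), $u$ solves \eqref{fb} with $D$ the closure of the interior of $\{v=\psi\}$, and $D\subset\bigcup U_j$. By \eqref{approx}, $u\le3\eps<1/(8n)$ on $A_j$. So (d) gives $u=0$ on $B_{j-1/2}(x_j)$.
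\end{proof}

\section{Geometric properties of domains with a tempered Schwarz potential}\label{geo}

We now come to the main result.

\begin{theorem}\label{main}
Let $\Omega$ have a tempered Schwarz potential $u$ of degree $m$, and write $D=K\times\R^{n-d}$ as in \eqref{prod}. If $\Omega$ is not a null quadrature domain, then $m\ge3$, $d\ge2$, and the following hold.
\begin{enumerate}
\item[(i)] $|D\cap B_R(x)|\le CR^{n-2}$ for all $x\in\R^n$ and $R>0$.
\item[(ii)] If $d\ge3$, then $|K\cap B_R|\le CR^{d-2-\gamma}$ for some $\gamma>0$ and all $R\ge1$. The Newtonian potential $V(K)$ in $\R^d$ converges and tends to zero at infinity, and $u-V(K)$ is a polynomial.
\item[(iii)] If $d=2$ or $m\le4$, then $K$ is compact.
\end{enumerate}
\end{theorem}

The exponent in (i) is attained by cylinders over the planar examples of \cite[Theorem 3.3]{KM2}. The range in (iii) is optimal by Theorem \ref{horn}.

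Theorem \ref{known} gives $m\ge3$, and we assume this until the proof is complete. Then $d\ge2$, since in one variable $P''=1$ forces degree two.

\subsection{The thickness of the complement}
With $P$ as in \eqref{rep}, set
\[
N(x,r)=\sum_{j=3}^mr^{j-2}|\nabla^jP(x)|,\qquad\theta(x,r)=\frac{|D\cap B_r(x)|}{|B_r|}.
\]
In this subsection constants depend only on $n$ and $m$. By the equivalence of norms on polynomials, $N(x,r)$ is comparable to $\sup_{B_r(x)}|\nabla^2P-\nabla^2P(x)|$. Also $N(x,\lambda r)\ge\lambda N(x,r)$ for $\lambda\ge1$.

Define $\rho(x)>0$ by $N(x,\rho(x))=1$. This is the scale up to which $P$ resembles a quadratic polynomial. Since $\nabla^mP$ is a non-zero constant,
\begin{equation}\label{rho0}
\rho(x)\le\rho_0:=|\nabla^mP|^{-1/(m-2)} .
\end{equation}
Adding a quadratic polynomial to $P$ changes neither $N$ nor $\rho$.

\begin{lemma}\label{L2}
Let $u=P+V_k(D)$ with $k\le2$, let $w$ be as in \eqref{split}, and put $A=\nabla^2w(x)$. Then
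\begin{equation}\label{l2}
\int_{D\cap B_r(x)}|\nabla^2P+A|^2\le C|D\cap B_{2r}(x)| .
\end{equation}
Moreover,
\begin{equation}\label{dens}
\theta(x,r)\le C\big(\rho(x)/r\big)^{1/m}\quad\text{for }r\ge\rho(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{far}, $|\nabla^3w|\le C/r$ in $B_r(x)$, so $|\nabla^2w-A|\le C$ there. Since $\nabla^2u=0$ a.e.\ on $D$,
\[
|\nabla^2P+A|\le C+|\nabla^2V(D\cap B_{2r}(x))|\quad\text{a.e.\ on }D\cap B_r(x).
\]
Now \eqref{l2} follows from (a).

Suppose $\theta=\theta(x,r)>0$. By \eqref{l2} and Chebyshev's inequality, $|\nabla^2P+A|\le C\theta^{-1/2}$ on a subset of $B_r(x)$ of relative measure at least $\theta/2$. By (b), $|\nabla^2P+A|\le C\theta^{-m}$ in all of $B_r(x)$. Hence $r/\rho(x)\le N(x,r)\le C\theta^{-m}$ for $r\ge\rho(x)$.
\end{proof}

By \eqref{rho0} and \eqref{dens}, $\int_{D\setminus B_1}|y|^{-n}dy<\infty$. So $V_1(D)$ converges, and after changing $P$ by a harmonic quadratic polynomial we have $u=P+V_1(D)$.

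The next proof rests on an observation of \cite{ALS}: where the quadratic part of $u$ is large, the density of $D$ decays geometrically from one scale to the next.

\begin{lemma}\label{hess}
There is $\Lambda=\Lambda(n,m)\ge1$ such that $|\nabla^2P|\le\Lambda$ on $D$.
\end{lemma}

\begin{proof}
It suffices to consider $x\in\inte D$. For $k\in\mathbb Z$ put $r_k=2^k\rho(x)$ and $\theta_k=\theta(x,r_k)$. Since $\theta_k=1$ for all sufficiently negative $k$, there is a largest $l\le0$ with $\theta_l>\theta_{l+1}/2$.

For $l<k\le0$ we have $\theta_k\le\theta_{k+1}/2$, and hence $\theta_k\le2^{k-1}$. For $k>0$, \eqref{dens} gives $\theta_k\le C2^{-k/m}$. So by \eqref{far}, the matrix $A$ of Lemma \ref{L2} for the radius $r_l$ satisfies
\[
|A|\le C\int_{D\setminus B_{2r_l}(x)}\frac{dy}{|x-y|^n}\le C\sum_{k>l}\theta_k\le C .
\]
By the choice of $l$, $|D\cap B_{2r_l}(x)|\le2^{n+1}|D\cap B_{r_l}(x)|$. Thus \eqref{l2} provides a point $y\in B_{r_l}(x)$ with $|\nabla^2P(y)+A|\le C$. Finally, $|\nabla^2P(y)-\nabla^2P(x)|\le CN(x,r_l)\le C$.
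\end{proof}

So $D$ lies near the critical sets of the harmonic polynomials $\partial_iP$. General volume estimates for such neighbourhoods are due to Naber and Valtorta \cite{NV}. For polynomials there is a short direct argument.

\begin{lemma}\label{vol}
For every ball $B$ of radius $R$ and every $r>0$,
\[
|\{x\in D\cap B:\rho(x)\le r\}|\le Cr^2R^{n-2}.
\]
\end{lemma}

\begin{proof}
Let $h$ be a harmonic polynomial of degree at most $m$, and let $\tau>0$. We claim that
\begin{equation}\label{bez}
\int_{B\cap\{|\nabla h|\le\tau\}}|\nabla^2h|^2\le C\tau^2R^{n-2}.
\end{equation}
Since $\Delta h=0$, we have $|\nabla^2h|^2=-2\sum_{i<j}(h_{ii}h_{jj}-h_{ij}^2)$. Fix all variables except $x_i$ and $x_j$. The term in brackets is then the Jacobian of the planar map $(h_i,h_j)$. By B\'ezout's theorem, this map takes each value at no more than $m^2$ points with non-zero Jacobian. By the area formula, the integral of the modulus of the Jacobian over the planar section of $\{|\nabla h|\le\tau\}$ is at most $\pi m^2\tau^2$. Integration in the other variables gives \eqref{bez}.

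Now let $x\in D\cap B$ with $\rho(x)\le r$. Put $\bar r=m\Lambda r$ and $a_j=\bar r^{\,j-2}|\nabla^jP(x)|$. Then $a_2\le\Lambda$, while $\sum_{j\ge3}a_j=N(x,\bar r)\ge m\Lambda$. So $a_j\le\Lambda<a_{j+1}$ for some $2\le j<m$. Hence one of the partial derivatives $h$ of $P$ of order $j-1$ satisfies
\[
|\nabla h(x)|\le\tau_j:=\Lambda\bar r^{\,2-j},\qquad|\nabla^2h(x)|\ge\frac{\tau_j}{C\bar r}.
\]
Each such $h$ is harmonic. By \eqref{bez}, these two inequalities hold on a subset of $B$ of measure at most $C\bar r^2R^{n-2}$. Summing over the finitely many $j$ and $h$ proves the lemma.
\end{proof}

Taking $r=\rho_0$ proves Theorem \ref{main}(i).

\subsection{Cylindrical directions and decay at infinity}
From now on constants may depend on $u$. By (i), $v=V_0(D)$ converges, and $\nabla v(x)=\int_D\nabla J(x-y)\,dy$. Summing (i) over dyadic shells, we obtain for all $x$ and all $R\ge1$
\begin{equation}\label{v}
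|v(x)|\le C\log(2+|x|),\quad|\nabla v(x)|\le C,\quad\frac1{|B_R|}\int_{B_R(x)}|\nabla v|\le\frac CR .
\end{equation}
For the last bound, $D\cap B_{2R}(x)$ contributes at most $CR^{1-n}|D\cap B_{2R}(x)|$ to the mean, and the rest of $D$ at most $C\int_{D\setminus B_{2R}(x)}|x-y|^{1-n}dy$.

After changing $P$ by a linear function we have $u=P+v$. Since $\nabla P=-\nabla v$ on $D$, Lemma \ref{hess} gives
\begin{equation}\label{jets}
|\nabla P|+|\nabla^2P|\le C\quad\text{on }D .
\end{equation}

\begin{lemma}\label{cyl}
If $e\neq0$ and $\partial_eP$ is constant, then $\partial_eu\equiv0$.
\end{lemma}

\begin{proof}
Replacing $e$ by $-e$ if necessary, assume $b=\partial_eP\le0$. The function $\partial_eu$ is continuous, harmonic in $\Omega$ and zero on $D$. So $(\partial_eu)^+$ is subharmonic. It is bounded by $|\partial_ev|$, and hence vanishes by \eqref{v} and the mean value inequality. Thus $\partial_eu\le0$. If $b=0$, the same argument applies to $-e$, and we are done.

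Suppose $b<0$, and take a ball $B_r(x_0)\subset D$. In the tube $\bigcup_{s\ge0}B_r(x_0+se)$ the function $u$ is subharmonic and non-positive, and it vanishes at $x_0$. So it vanishes in the whole tube. Then $v(x_0+se)=-P(x_0)-bs$ for all $s\ge0$, contrary to \eqref{v}.
\end{proof}

The next lemma is a version of a familiar property of complete polynomials (cf.\ \cite[Ch.~X]{Ho}).

\begin{lemma}\label{proper}
Suppose that $\partial_eP$ is non-constant for every $e\ne0$, and put $\Phi=1+\sum_{j\ge1}|\nabla^jP|$. Then $|x|\le C\Phi(x)^a$ in $\R^n$ for some $a>0$.
\end{lemma}

\begin{proof}
Split $\nabla P=\sum_{j<m}Q_j$ into homogeneous parts, and let
\[
L_j=\{e:\partial_eQ_i=0\text{ for all }i\ge j\}.
\]
Then $L_m=\R^n$ and $L_1=\{0\}$. We show by downward induction that $\dist(x,L_j)\le C\Phi(x)^{a_j}$ for some $a_j>0$.

Assume this for $j+1$, and let $\bar x$ be the projection of $x$ on $L_{j+1}$. By Taylor's formula, $\Phi(\bar x)\le C(1+|x-\bar x|)^m\Phi(x)$, which is bounded by a constant times a power of $\Phi(x)$. Since $Q_i(\bar x+\cdot)=Q_i$ for $i>j$, the homogeneous part of degree $j-1$ of $\nabla P(\bar x+\cdot)$ is $Q_{j-1}+\partial_{\bar x}Q_j$. So the coefficients of $\partial_{\bar x}Q_j$ are at most $C\Phi(\bar x)$. The linear map $e\mapsto\partial_eQ_j$ on $L_{j+1}$ has kernel $L_j$. Hence $\dist(\bar x,L_j)\le C\Phi(\bar x)$, which completes the induction.
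\end{proof}

Parts (ii) and (iii) concern only $K$. In proving them we may therefore assume that $n=d$ and that $D=K$ is not a cylinder.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{cyl}, the hypothesis of Lemma \ref{proper} holds. In view of \eqref{jets}, $N(x,1)\ge|x|^{1/a}/C$ for large $x\in K$. For such $x$ we have $\rho(x)\le1$, and so $1=N(x,\rho(x))\ge\rho(x)^{m-2}N(x,1)$. Thus, for some $\gamma\in(0,1)$,
\[
\rho(x)^2\le C(1+|x|)^{-\gamma}\quad\text{on }K .
\]
Lemma \ref{vol} now gives $|K\cap(B_{2R}\setminus B_R)|\le CR^{n-2-\gamma}$ for $R\ge1$. Since $n-2-\gamma>0$, the volume bound follows by summation, and $V(K)$ converges. It differs from $V_0(K)$ by a constant, so $u-V(K)$ is a polynomial.

Let $|x|=R$ be large. By the volume bound, the part of $K$ outside $B_{R/2}(x)$ contributes at most $CR^{-\gamma}$ to $V(K)(x)$. For $r\le R/2$, Lemma \ref{vol} gives
\[
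|K\cap B_r(x)|\le C\min\{r^n,R^{-\gamma}r^{n-2}\}.
\]
Summing over dyadic $r$, we conclude that $V(K)(x)\le CR^{-\gamma}\log R$.
\end{proof}

\subsection{The structure of the complement}
We keep the assumption $D=K$. For $n\ge3$ we adjust the constant term of $P$ so that $u=P+V(K)$.

\begin{lemma}\label{abp}
If $n\ge3$, there is no unit vector $e$ with $\partial_e^2P\equiv0$.
\end{lemma}

\begin{proof}
Suppose there is one. For $\eps>0$ let $a=I$ in $\Omega$, and $a=e\otimes e+\eps(I-e\otimes e)$ on $K$. Almost everywhere on $K$ we have $\nabla^2V(K)=-\nabla^2P$. Therefore $\operatorname{tr}(a\nabla^2V(K))=-\eps\chi_K$ a.e.\ in $\R^n$. Since $\det a=\eps^{n-1}$ on $K$, (c) gives
\[
\sup_{B_R}V(K)\le\sup_{\partial B_R}V(K)+C(n,R)\,\eps^{1/n}.
\]
Let $\eps\to0$ and then $R\to\infty$. By (ii) we get $V(K)\le0$, which is impossible since $|K|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
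If $n=2$, then $(\partial_1-i\partial_2)^2P$ is a holomorphic polynomial of degree $m-2\ge1$. It is bounded on $K$ by \eqref{jets}, so $K$ is bounded.

Let $n\ge3$ and $m\le4$, and suppose that $K$ is unbounded. On $K$ the function $P=-V(K)$ is bounded. So by \eqref{jets}, the set
\[
\Sigma=\{P^2+|\nabla P|^2+|\nabla^2P|^2<C\}
\]
is unbounded for some $C$. Apply the curve selection lemma \cite[\S3]{Mi} after an inversion. It shows that $\Sigma$ contains a curve which tends to infinity and is given by a convergent Laurent series. Parametrized by $s=|x|$, this curve satisfies $x(s)/s\to e$ and $\dot x(s)\to e$ for some unit vector $e$.

Every polynomial $g$ of degree at most four in one variable satisfies
\[
g''(1)-g''(0)=6\big(g'(0)+g'(1)\big)-12\big(g(1)-g(0)\big).
\]
Fix $y\in\R^n$ and take $g(\tau)=P\big(x(s)+\tau(y-x(s))\big)$. As $s\to\infty$, the right side is $O(s)$. Dividing by $s^2$, and using that $\nabla^2P(x(s))$ is bounded, we obtain
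\[
\partial_e^2P(y)=\lim_{s\to\infty}\partial_e^2P(x(s)).
\]
Since $y$ is arbitrary, $\partial_e^2P$ is a constant $\beta$. Consequently
\[
\frac d{ds}\,\partial_eP(x(s))=\beta+\big(\nabla^2P(x(s))e\big)\cdot(\dot x(s)-e)\longrightarrow\beta .
\]
But $\partial_eP$ is bounded on $\Sigma$, so $\beta=0$. This contradicts Lemma \ref{abp}.
\end{proof}

Theorem \ref{main} is now proved. Together with Theorem \ref{known}, it gives the extension of \cite[Theorem 4.1]{KM2} and \cite[Theorem 1.1]{EFW} announced in the introduction.

\begin{corollary}\label{parab}
Let $u$ solve \eqref{fb}, with $D$ unbounded and not a cylinder. Assume one of the following:
\begin{enumerate}
\item[(1)] $u(x)=o(|x|^5)$ as $|x|\to\infty$;
\item[(2)] $u$ is tempered and $\limsup_{|x|\to\infty}|D\cap B_1(x)|>0$.
\end{enumerate}
Then $\Omega$ is a null quadrature domain, $u$ is non-negative, convex and of quadratic growth, and $D$ is a paraboloid.
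\end{corollary}

\begin{proof}
Suppose $m\ge3$. Since $D=K$ is unbounded, Theorem \ref{main}(iii) gives $n\ge3$ and $m\ge5$, which excludes (1). By Theorem \ref{main}(ii), $\kappa_n|D\cap B_1(x)|\le V(D)(x)\to0$, which excludes (2). So $m=2$, and Theorem \ref{known} applies.
\end{proof}

For $n\ge3$ both growth conditions are optimal, by Theorem \ref{horn} and Proposition \ref{fast}. Finally, the result allows one to shrink the class of test functions in the quadrature identity.

\begin{corollary}
Suppose that $\int_\Omega h\,dx=0$ for every harmonic function $h$ in $\Omega$ with $\int_\Omega(1+|x|^2)|h|\,dx<\infty$. Then either $\Omega$ is a null quadrature domain, or, after a rotation, $D=K\times\R^{n-d}$ with $K$ compact.
\end{corollary}

\begin{proof}
After a translation and a dilation, $B_2\subset D$. For $x\in D$ the function $J_4(x,\cdot)$ is harmonic in $\Omega$, locally integrable, and $O(|y|^{-n-3})$ at infinity. It is therefore an admissible $h$, and $u=-V_4(\Omega)$ vanishes on $D$. Its gradient vanishes on $\inte D$, and hence on $D$. So $u$ is the Schwarz potential of $\Omega$. Its degree is at most four, because $V_4(\Omega)-V_2(\Omega)$ is a polynomial of degree at most four. Now apply Theorem \ref{main}(iii).
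\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. \textbf{66} (2013), 245--262.

\bibitem{BDJK} T. Beretti, T. Do, A. Jentzen and B. Kuckuck, \emph{Global solutions of fully nonlinear obstacle problems: Convexity, blow-downs, and irreducible reduction}, arXiv:2612.26091.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CKS} L. A. Caffarelli, L. Karp and H. Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. \textbf{151} (2000), 269--292.

\bibitem{CL} Y. Cao and D. Li, \emph{Global solutions to the fully nonlinear obstacle problem}, arXiv:2610.15313.

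\bibitem{EFW} S. Eberle, A. Figalli and G. S. Weiss, \emph{Complete classification of global solutions to the obstacle problem}, Ann. of Math. \textbf{201} (2025); arXiv:2208.03108.

\bibitem{ESWS} S. Eberle, A. Salib, G. S. Weiss and H. Shahgholian, \emph{ACF almost monotonicity at infinity with applications to perturbed global solutions}, arXiv:2606.31770.

\bibitem{ESW} S. Eberle, H. Shahgholian and G. S. Weiss, \emph{On global solutions of the obstacle problem}, Duke Math. J. \textbf{172} (2023); arXiv:2005.04915.

\bibitem{FY} X. Fern\'andez-Real and H. Yu, \emph{Global solutions to the thin obstacle problem with superquadratic growth}, arXiv:2504.21492.

\bibitem{FS} A. Friedman and M. Sakai, \emph{A characterization of null quadrature domains in $\R^N$}, Indiana Univ. Math. J. \textbf{35} (1986), 607--610.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

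\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{KM1} L. Karp and A. S. Margulis, \emph{Newtonian potential theory for unbounded sources and applications to free boundary problems}, J. Anal. Math. \textbf{70} (1996), 1--63.

\bibitem{KM2} L. Karp and A. S. Margulis, \emph{Null quadrature domains and a free boundary problem for the Laplacian}, arXiv:1003.1054.

\bibitem{Li} L. P. Liu, \emph{Solutions to the Eshelby conjectures}, Proc. R. Soc. A \textbf{464} (2008), 573--594.

\bibitem{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton Univ. Press, 1968.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.

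\bibitem{Sa} M. Sakai, \emph{Null quadrature domains}, J. Anal. Math. \textbf{40} (1981), 144--154.

\bibitem{Sh} H. S. Shapiro, \emph{Global geometric aspects of Cauchy's problem for the Laplace operator}, in: Geometrical and Algebraical Aspects in Several Complex Variables (Cetraro, 1989), EditEl, 1991.

\bibitem{YHW} T. Yuan, K. Huang and J. Wang, \emph{Solutions to the generalized Eshelby conjecture for anisotropic media: Proofs of the weak version and counter-examples to the high-order and the strong versions}, arXiv:2105.08295.

\end{thebibliography}

\end{document}
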